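\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\orr}{\overrightarrow{r}}

\begin{document}

\title{A directed Burr--Erd\H{o}s theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burr and Erd\H{o}s conjectured, and Lee proved, that graphs of bounded degeneracy have linear Ramsey numbers. For acyclic digraphs in tournaments this fails even when the maximum degree is bounded, so some condition on the orientation is needed. Brada\v{c}, Morawski, Sudakov and Wigderson introduced such a condition, bounded graded bandwidth, and showed that it gives a linear bound for digraphs of bounded maximum degree. We prove the full analogue of the Burr--Erd\H{o}s conjecture in their setting: every tournament on $2^{O(dw)}n$ vertices contains every $d$-degenerate digraph with $n$ vertices and graded bandwidth $w$. The exponential dependence on $d$ is necessary. For bounded $w$, the result determines the logarithm of the oriented Ramsey number of every such digraph up to a constant factor.
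\end{abstract}

\section{Introduction}\label{sec:intro}

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each of them has at most $d$ earlier neighbours. The least such $d$ is its \emph{degeneracy}. The \emph{Ramsey number} $r(G)$ is the least $N$ for which every red/blue colouring of the edges of $K_N$ yields a monochromatic copy of $G$.

In 1975, Burr and Erd\H{o}s \cite{BE} conjectured that $r(G)\le c_dn$ for all $d$-degenerate graphs $G$ on $n$ vertices. Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST} proved this for graphs of bounded maximum degree in 1983, and Alon \cite{Alon} proved it for subdivided graphs. Vertices of large degree make the general case much harder, and it was settled only in 2017, by Lee \cite{Lee}. Very recently, Dragani\'c and Sudakov \cite{DS} obtained the optimal bound $2^{O(\Delta)}n$ for graphs of maximum degree $\Delta$, and Chen and Lin \cite{CL} obtained the bound $2^{O(d\chi)}n$ for $d$-degenerate graphs of chromatic number $\chi$.

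This paper concerns the same question for tournaments. The \emph{oriented Ramsey number} $\orr(H)$ of an acyclic digraph $H$ is the least $N$ such that $H$ is a subgraph of every $N$-vertex tournament. Degree and degeneracy of a digraph refer to its underlying graph. Linear bounds are known for a few families with unbounded degrees. H\"aggkvist and Thomason \cite{HT} proved one for oriented trees, and Aboulker, Havet, Lochet, Lopes, Picasarri-Arrieta and Rambaud \cite{AHL} extended it to bounded blow-ups of trees and to trees with a bounded number of added vertices. Dragani\'c, Munh\'a Correia, Sudakov and Yuster \cite{DMSY} proved one for the $1$-subdivision of the transitive tournament, as conjectured in \cite{GPS}. However, sparseness alone is not enough. Answering a question of Buci\'c, Letzter and Sudakov \cite{BLS}, Fox, He and Wigderson \cite{FHW} constructed acyclic digraphs of bounded maximum degree with superlinear oriented Ramsey numbers. With bounded degeneracy the growth can even be superpolynomial \cite{BMSW1}.

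These examples have edges of many different lengths, and the following definition from \cite{BMSW2} rules this out. A digraph has \emph{graded bandwidth} at most $w$ if its vertices can be partitioned into \emph{layers} $V_1,V_2,\dots$ so that every edge goes from some $V_j$ to some $V_{j'}$ with $1\le j'-j\le w$. Neither the number nor the sizes of the layers are restricted. When $w=1$ the digraph is called \emph{graded}. Oriented trees, oriented grids and Hasse diagrams of graded posets are graded. Bounded powers of directed paths and acyclic digraphs without long directed paths have bounded graded bandwidth. Extending results from \cite{paths,FHW,MW}, Brada\v{c}, Morawski, Sudakov and Wigderson \cite{BMSW2} proved that
\[
\orr(H)\le 3^{57\Delta w}n
\]
if $H$ has $n$ vertices, maximum degree $\Delta$ and graded bandwidth $w$. This is a directed counterpart of the theorem of Chv\'atal, R\"odl, Szemer\'edi and Trotter. We prove the corresponding counterpart of Lee's theorem, with a bound of the same form.

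\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that for all $d,w\ge1$, every $d$-degenerate digraph $H$ with $n$ vertices and graded bandwidth at most $w$ satisfies
\[
\orr(H)\le 2^{Cdw}\,n .
\]
\end{theorem}

\noindent
Even for $w=1$ and fixed $d\ge 2$, the best general bound we know of in the literature is the quasi-polynomial $2^{O(d\log^2n)}$, which follows from results on ordered Ramsey numbers \cite{CFLS}. Up to the constants, Theorem~\ref{t:main} contains the theorem of \cite{BMSW2} and the linear bounds for trees and their blow-ups. It also gives linear bounds for graded orientations of planar graphs, for Cartesian products of a bounded number of oriented trees, and for Hasse diagrams of simplicial complexes of bounded dimension.

The dependence on $d$ is optimal up to the constant in the exponent. Indeed, orient $K_{d,n-d}$ away from the side of size $d$. For large $n$, a random tournament on $2^{d-1}n$ vertices almost surely avoids this graded digraph. Fox, He and Wigderson \cite{FHW} also asked which parameters of $H$ govern the growth of $\orr(H)$. For bounded graded bandwidth we can answer this up to a polynomial.

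\begin{corollary}\label{c:log}
Fix $w$. Every digraph $H$ with $n$ vertices, degeneracy $d\ge 1$ and graded bandwidth at most $w$ satisfies $\log\orr(H)=\Theta(d+\log n)$.
\end{corollary}

\noindent
For the lower bound, note that $\orr(H)\ge n$ and that $H$ has a subgraph of minimum degree at least $d$, say on $q$ vertices. If $N<2^{d/2}$, the expected number of its copies in a random $N$-vertex tournament is at most $N^q2^{-dq/2}<1$. The analogous estimate for $\log r(G)$ for all graphs $G$ was conjectured by Conlon, Fox and Sudakov \cite{CFS}.

Section~\ref{sec:prelim} collects some simple tools and describes the structure, called a frame, that we look for in the tournament. We find a frame in Section~\ref{sec:frame} and embed $H$ into it in Section~\ref{sec:embed}. The last section discusses the limits of the theorem.

\section{Preliminary results and proof ideas}\label{sec:prelim}

We write $(u,v)$ for an edge from $u$ to $v$. For a vertex $x$ of a tournament, $N^+(x)$ and $N^-(x)$ are its out- and in-neighbourhood. For a set or sequence $S$ of vertices, $N^+(S)$ and $N^-(S)$ are its \emph{common} out- and in-neighbourhood. A \emph{constraint} is a pair $(x,\sigma)$, where $x$ is a vertex and $\sigma\in\{+,-\}$. For a sequence $Q=((x_1,\sigma_1),\dots,(x_r,\sigma_r))$ of constraints, put
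\[
N(Q)=N^{\sigma_1}(x_1)\cap\dots\cap N^{\sigma_r}(x_r).
\]
This is the whole vertex set if $r=0$. Sequences may have repeated entries. We write $[q]=\{1,\dots,q\}$, and $\log$ has base $2$.

From now on $d$, $w$ and $H$ are as in Theorem~\ref{t:main}, and
\[
t=4d,\qquad k=2wt=8dw,\qquad \delta=2^{-8k-3},\qquad M=2^{80k}.
\]
Let $T$ be a tournament on at least $24M^8n$ vertices. We will show that $T$ contains $H$, which proves the theorem with $C=5125$. We have not tried to optimise this constant.

Fix a \emph{median order} of $T$, that is, an ordering of its vertices with the largest possible number of forward edges. Intervals always refer to this order. The first vertex of an interval sends an edge to at least half of the other vertices of that interval, since otherwise moving it to the end of the interval would increase the number of forward edges.

\begin{definition}
Let $Y$ be an interval which is divided into four equal intervals, called its quarters. A set $W$ of $k$ vertices \emph{leads into} $Y$ if it induces a transitive tournament and $|N^+(W)\cap Y'|\ge\delta|Y'|$ for some quarter $Y'$ of $Y$.
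\end{definition}

The next lemma is a counting version of the step used in \cite{paths} to find powers of paths.

\begin{lemma}\label{l:lead}
Let $I$ be an interval with $|I|\ge M$, followed immediately by an interval $Y$ as above with $|Y|\ge2|I|$. If $X\subseteq I$ and $|X|\ge\delta|I|$, then at least $2^{-17k^2}|I|^k$ subsets of $X$ lead into $Y$.
\end{lemma}
\begin{proof}
If $x\in I$ is followed by $a$ vertices of $I$, then it has at least $(a+|Y|)/2-a\ge|Y|/4$ out-neighbours in $Y$.

Let $R=2^{8k}$, and note that $R\le|X|$. Any $R$ vertices of $X$ contain a transitive subtournament $S$ on $8k$ vertices \cite{Stearns}. There are at least $2k|Y|$ edges from $S$ to $Y$, so at least $|Y|/8$ vertices of $Y$ have $k$ or more in-neighbours in $S$. As $S$ has at most $2^{8k}$ subsets of size $k$, one of them has at least $\delta|Y|$ common out-neighbours in $Y$. This subset leads into $Y$.

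Thus every $R$-subset of $X$ contains a set which leads into $Y$. By double counting, the number of such sets is at least
\[
\binom{|X|}{k}\Big/\binom Rk\ge\left(\frac{|X|}{R}\right)^k\ge\left(2^{-16k-3}|I|\right)^k\ge 2^{-17k^2}|I|^k.\qedhere
\]
\end{proof}

Next we decide how much room each part of $H$ receives. Deleting empty layers does not increase the graded bandwidth. After doing so and adding fewer than $w$ empty layers at the end, we may assume that the layers are $V_1,\dots,V_{hw}$ with $h\le n$. Put $b(j)=\lceil j/w\rceil$. For $i\in[h]$, the \emph{block} $B_i$ is the union of the $w$ layers $V_j$ with $b(j)=i$. Every edge of $H$ lies inside a block or joins two consecutive blocks. For $i\in[h+2]$ define
\[
m_i=\max_{i'\in[h]}\left\lceil 2^{-|i-i'|}|B_{i'}|\right\rceil,\qquad \ell_i=M^8m_i .
\]
Then $m_i\ge1$, and whenever the terms are defined we have
\begin{equation}\label{e:sizes}
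|B_i|\le m_i,\qquad m_{i\pm1}\le2m_i,\qquad \sum_{i=1}^{h+2}m_i\le (h+2)+3n\le6n .
\end{equation}

We will embed each layer $V_j$ into a set $A_j\subseteq I_{b(j)}$, where $I_1,\dots,I_h$ are disjoint intervals with $|I_i|=\ell_i$. Given such sets, the constraints which embedded neighbours can impose on a vertex of $V_j$ all lie in the set $\Omega_j$ defined as follows. For each $j'\in[hw]\setminus\{j\}$ with $|b(j')-b(j)|\le1$ and each $x\in A_{j'}$, the set $\Omega_j$ contains $(x,+)$ if $j'<j$, and $(x,-)$ if $j'>j$. For a sequence $Q$ of elements of $\Omega_j$, define its \emph{list} and its \emph{defect} by
\[
L_j(Q)=A_j\cap N(Q),\qquad \omega_j(Q)=\frac{\ell_{b(j)}}{|L_j(Q)|}\ge1 .
\]
The defect is infinite if the list is empty.

\begin{definition}\label{d:frame}
Sets $A_1,\dots,A_{hw}$ as above form a \emph{frame} if for all $j\in[hw]$ and $0\le r\le d$,
\begin{equation}\label{e:frame}
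\sum_{Q\in\Omega_j^r}\omega_j(Q)^t\le M^t\,\ell_{b(j)}^{\,r}.
\end{equation}
\end{definition}

We now outline the proof. The idea of controlling a high moment of the defect is Lee's \cite{Lee}, and median orders were combined with dependent random choice in \cite{MW,BMSW2}. Two difficulties remain.

First, $H$ has to be embedded in a degeneracy order, which may move back and forth between the layers many times. So each $A_j$ must serve constraints coming from both sides at once. In the spirit of the two-sided dependent random choice of Kostochka and Sudakov \cite{KS}, we pick a random chain of small transitive tournaments along the median order and cut them into segments of length $t$. The set $A_j$ consists of the vertices that could replace a vertex of one segment. It is very unlikely that many segments of one tournament violate \eqref{e:frame}, and we discard those that do. This estimate exposes the segments in reverse order, much as cliques are counted in \cite{DS}.

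Second, the number of blocks is unbounded, and all of them must succeed simultaneously. A bound on the expected total defect, as in \cite{Lee}, does not ensure this. We use instead a deterministic greedy embedding which keeps a separate potential for each block. We also set aside separate parts of $I_i$ for vertices with different defects, so that small lists are not used up before they are needed.

\section{Randomised construction of a frame}\label{sec:frame}

A \emph{chain} is a sequence $W_1,W_2,\dots$ of at most $h+1$ sets obtained as follows. Let $X_1=I_1$ consist of the first $\ell_1$ vertices of $T$. Suppose that we have an interval $I_i$ of length $\ell_i$ and a set $X_i\subseteq I_i$ with $|X_i|\ge\delta\ell_i$. Let $Y_i$ be the interval of length $4\ell_{i+1}$ which immediately follows $I_i$. Choose any $W_i\subseteq X_i$ which leads into $Y_i$. Let $I_{i+1}$ be the first quarter of $Y_i$ that contains at least $\delta\ell_{i+1}$ vertices of $N^+(W_i)$, and put $X_{i+1}=I_{i+1}\cap N^+(W_i)$.

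By \eqref{e:sizes}, all these intervals lie among the first $4\sum_i\ell_i\le24M^8n$ vertices of $T$, and $|Y_i|\ge2|I_i|$. So Lemma~\ref{l:lead} shows that, whatever the earlier choices were,
\begin{equation}\label{e:choices}
\text{there are at least }2^{-17k^2}\ell_i^k\text{ choices for }W_i.
\end{equation}
We view $W_i$ as a sequence, listed so that all its edges point forward.

Fix $i\in[h]$ and a chain $W_1,\dots,W_{i-1}$. This determines $I_{i-1},I_i,X_i$ and $Y_i$, where $I_0=\emptyset$. Let
\[
Z=(I_{i-1}\cup I_i\cup Y_i)\times\{+,-\},
\]
so that $|Z|\le22\ell_i$ by \eqref{e:sizes}. Consider arbitrary sequences $W\in I_i^k$ and $W'\in Y_i^k$, and cut $W$ into consecutive segments $S_1,\dots,S_{2w}$ of length $t$. For $c\in J\subseteq[2w]$, put
\[
A(c,J)=X_i\cap N^-(W')\cap\bigcap_{c'\in J,\ c'<c}N^+(S_{c'})\cap\bigcap_{c'\in J,\ c'>c}N^-(S_{c'}).
\]
Note that this set does not depend on $S_c$. Define
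\[
\Phi(c,J)=\sum_{r=0}^d\ \ell_i^{-r}\sum_{\substack{Q\in Z^r\\ S_c\subseteq A(c,J)\cap N(Q)}}\left(\frac{\ell_i}{|A(c,J)\cap N(Q)|}\right)^{t}.
\]
We call the pair $(W,W')$ \emph{sound} if there is a set $J\subseteq[2w]$ with $|J|\ge w$ such that $\Phi(c,J)\le M^t$ for all $c\in J$.

\begin{lemma}\label{l:sound}
Let $i\in[h]$ and let $W_1,\dots,W_{i-1}$ be a chain. Extend it by choosing first $W_i$ and then $W_{i+1}$ uniformly among the available choices. Then $(W_i,W_{i+1})$ is sound with probability at least $15/16$.
\end{lemma}
\begin{proof}
We first consider a uniformly random pair $(W,W')\in I_i^k\times Y_i^k$. Fix $c\in J\subseteq[2w]$, and condition on $W'$ and on all segments other than $S_c$. For each $Q$, the set $L=A(c,J)\cap N(Q)\subseteq I_i$ is now fixed, and it contains $S_c$ with probability $(|L|/\ell_i)^t$. Hence the conditional expectation of $\Phi(c,J)$ is at most $\sum_{r=0}^d(|Z|/\ell_i)^r\le23^d$. By Markov's inequality, the conditional probability that $\Phi(c,J)>M^t$ is at most $23^dM^{-t}$.

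Suppose that $(W,W')$ is not sound. Starting from $[2w]$ and removing one index at a time, we find distinct $c_1,\dots,c_w$ such that
\begin{equation}\label{e:peel}
\Phi(c_a,J_a)>M^t\quad\text{for all }a\in[w],\qquad\text{where }J_a=[2w]\setminus\{c_1,\dots,c_{a-1}\}.
\end{equation}
Fix $c_1,\dots,c_w$. Expose $W'$ and the other $w$ segments first, and then $S_{c_w},\dots,S_{c_1}$ in this order. The $a$-th event in \eqref{e:peel} depends only on $W'$ and the segments with indices in $J_a$, and $S_{c_a}$ is the last of these to be exposed. So \eqref{e:peel} has probability at most $(23^dM^{-t})^w$. Since $tw=k/2$, a union bound shows that $(W,W')$ fails to be sound with probability at most
\[
(2w)^w\,23^{dw}M^{-k/2}\le2^{k^2}\cdot2^{-40k^2}=2^{-39k^2}.
\]

Now we return to the random extension of the chain. By \eqref{e:choices}, the pair $(W_i,W_{i+1})$ takes any given value in $I_i^k\times Y_i^k$ with probability at most
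\[
2^{34k^2}\ell_i^{-k}\ell_{i+1}^{-k}\le2^{35k^2}|I_i|^{-k}|Y_i|^{-k}.
\]
It therefore fails to be sound with probability at most $2^{35k^2}\cdot 2^{-39k^2}\le1/16$.
\end{proof}

\begin{lemma}\label{l:frame}
The tournament $T$ contains a frame.
\end{lemma}
\begin{proof}
We first find a chain $W_1,\dots,W_{h+1}$ in which $(W_i,W_{i+1})$ is sound for every $i\in[h]$. Given $i\in[h]$ and $W_1,\dots,W_{i-1}$, call a choice of $W_i$ \emph{safe} if $(W_i,W_{i+1})$ is sound for at least $3/4$ of the subsequent choices of $W_{i+1}$. By Lemma~\ref{l:sound} and Markov's inequality, at least $3/4$ of the choices of $W_i$ are safe.

Start with a safe $W_1$. If $W_i$ is safe and $i<h$, then at least half of the choices of $W_{i+1}$ are safe and also make $(W_i,W_{i+1})$ sound, and we take one of them. Finally, take any $W_{h+1}$ which makes $(W_h,W_{h+1})$ sound.

For each $i\in[h]$, let $J$ be a set showing that $(W_i,W_{i+1})$ is sound, and choose $c_1<\dots<c_w$ in $J$. Put $A_{(i-1)w+a}=A(c_a,J)\subseteq I_i$ for $a\in[w]$. We claim that these sets form a frame.

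Let $j=(i-1)w+a$, and let $S=S_{c_a}$ be the corresponding segment of $W_i$. We have $S\subseteq A_j$, because $W_i$ is a transitively ordered subset of $X_i$ and $W_{i+1}\subseteq N^+(W_i)$. Next, consider a constraint $(x,\sigma)\in\Omega_j$ arising from $x\in A_{j'}$. It belongs to $Z$, and we check that $S\subseteq N^\sigma(x)$.
\begin{itemize}
\item If $b(j')=i-1$, then $\sigma=+$ and $x\in N^-(W_i)$ by the definition of $A_{j'}$.
\item If $b(j')=i+1$, then $\sigma=-$ and $x\in X_{i+1}\subseteq N^+(W_i)$.
\item If $b(j')=i$, the definition of $A_{j'}$ gives $x\in N^-(S)$ when $j'<j$, and $x\in N^+(S)$ when $j'>j$.
\end{itemize}
Thus $S\subseteq A_j\cap N(Q)$ for every $Q\in\Omega_j^r$ with $r\le d$. Each such $Q$ therefore contributes the term $\ell_i^{-r}\omega_j(Q)^t$ to $\Phi(c_a,J)$. Since $\Phi(c_a,J)\le M^t$, this proves \eqref{e:frame}.
\end{proof}

\section{Greedy embedding of $H$}\label{sec:embed}

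Fix a frame $A_1,\dots,A_{hw}$ in $T$. In this section, terms whose block index lies outside $[h]$ are omitted. We begin by reserving a part of each interval for every order of magnitude of the defect.

\begin{lemma}\label{l:reserve}
For each $i\in[h]$ there is a partition $I_i=R_{i,0}\cup R_{i,1}\cup\cdots$ with the following property. If $b(j)=i$, $0\le r\le d$, $Q\in\Omega_j^r$ and $s=\lfloor\log\omega_j(Q)\rfloor$, then
\[
|L_j(Q)\cap R_{i,s}|\ge\frac{\ell_i}{4\,\omega_j(Q)^2}.
\]
\end{lemma}
\begin{proof}
Write $\ell=\ell_i$. Place each vertex of $I_i$ independently in $R_{i,s}$ with probability $2^{-s-1}$, for $s\ge0$. Fix $j$, $Q$ and $s$ as in the statement, and let $\omega=\omega_j(Q)$. By \eqref{e:frame} we have $\omega\le M\ell^{d/t}\le\ell^{3/8}$. So $|L_j(Q)\cap R_{i,s}|$ is a binomial random variable with mean
\[
\frac{2^{-s-1}\ell}{\omega}\ge\frac{\ell}{2\omega^2}\ge\frac{\ell^{1/4}}2 .
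\]
By Chernoff's inequality, it is smaller than half of its mean with probability at most $\exp(-\ell^{1/4}/16)$.

As $|\Omega_j|\le10\ell$, there are at most $w(11\ell)^d\le\ell^{3d}$ pairs $(j,Q)$. Since $\ell^{1/8}\ge M>384d$, we have $3d\ln\ell\le24d\,\ell^{1/8}<\ell^{1/4}/16$. The lemma follows by the union bound.
\end{proof}

Order $V(H)$ so that every vertex has at most $d$ earlier neighbours. Let $P(v)$ be the set of earlier neighbours of $v$, and let $F(v)$ be the set of its later neighbours. These notions are unrelated to the directions of the edges. A vertex with a large defect endangers all its later neighbours, and we account for this by weights. Going backwards through the order, define
\begin{equation}\label{e:mu}
\mu(u)=1+\frac1{10d}\sum_{v\in F(u)}\mu(v).
\end{equation}

\begin{lemma}\label{l:weights}
For every $i\in[h]$ we have $\mu(B_i):=\sum_{v\in B_i}\mu(v)\le2m_i$.
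\end{lemma}
\begin{proof}
Let $\gamma=\max_i\mu(B_i)/m_i$. Each vertex lies in at most $d$ of the sets $F(u)$, so \eqref{e:sizes} and \eqref{e:mu} give
\[
\mu(B_i)\le|B_i|+\tfrac1{10}\big(\mu(B_{i-1})+\mu(B_i)+\mu(B_{i+1})\big)\le m_i+\gamma m_i/2 .
\]
Hence $\gamma\le1+\gamma/2$, that is, $\gamma\le 2$.
\end{proof}

\noindent Together with Lemma~\ref{l:frame}, the next lemma proves Theorem~\ref{t:main}.

\begin{lemma}\label{l:embed}
There is an embedding of $H$ in $T$ which maps each layer $V_j$ into $A_j$.
\end{lemma}
\begin{proof}
We embed the vertices one at a time in the order fixed above. Let $v\in V_j$ and $i=b(j)$. When a vertex $u\in P(v)$ is mapped to $x$, it imposes on $v$ the constraint $(x,+)$ if $(u,v)$ is an edge, and $(x,-)$ if $(v,u)$ is an edge. Since each layer will be mapped into its own set of the frame, this constraint belongs to $\Omega_j$. Let $Q_v$ be the sequence of constraints imposed on $v$ so far. Once all of $P(v)$ has been embedded, $Q_v$ no longer changes, and we put
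\[
L(v)=L_j(Q_v),\qquad\omega(v)=\omega_j(Q_v),\qquad s(v)=\lfloor\log\omega(v)\rfloor .
\]
These numbers are finite by \eqref{e:frame}.

At any moment, let $P'(v)$ be the embedded part of $P(v)$, and let $r=|P(v)\setminus P'(v)|$. The \emph{potential} of $v$ is
\[
\pi(v)=\Bigg(\prod_{u\in P'(v)}\frac1{64\,\omega(u)^2}\Bigg)\cdot\ell_i^{-r}\sum_{Q\in\Omega_j^r}\omega_j(Q_vQ)^t,
\]
where $Q_vQ$ denotes concatenation. It is defined whether or not $v$ itself has been embedded. We maintain the following two properties.
\begin{itemize}
\item[(P1)] The embedded vertices have distinct images, and each embedded $v\in B_i$ is mapped into $L(v)\cap R_{i,s(v)}$.
\item[(P2)] For every $i\in[h]$ we have $\sum_{v\in B_i}\mu(v)\pi(v)\le2M^tm_i$.
\end{itemize}
Initially $\pi(v)\le M^t$ for all $v$ by \eqref{e:frame}, so (P2) follows from Lemma~\ref{l:weights}. If (P1) holds at the end, then we have the required embedding.

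Suppose that (P1) and (P2) hold and that $z$ is the next vertex. Let $U$ consist of $z$ and all embedded vertices. Then $\omega(v)$ is defined for every $v\in U$. We embed $z$ in three steps.

\medskip
\textbf{Step 1: the defects are small on average.} Put
\[
E_i=\sum_{v\in U\cap B_i}\mu(v)\,\omega(v)^{2d},\qquad \beta=\max_{i\in[h]}E_i/m_i .
\]
For $v\in U$ we have $\omega(v)^{4d}=\pi(v)\prod_{u\in P(v)}64\,\omega(u)^2$. By the Cauchy--Schwarz inequality and (P2),
\begin{equation}\label{e:cs}
E_i^2\le2M^{4d}m_i\cdot64^d\sum_{v\in U\cap B_i}\mu(v)\prod_{u\in P(v)}\omega(u)^2 .
\end{equation}
Since $|P(v)|\le d$, the AM--GM inequality gives
\[
\prod_{u\in P(v)}\omega(u)^2\le1+\frac1d\sum_{u\in P(v)}\omega(u)^{2d}.
\]
Every vertex $u$ appearing here lies in $U\cap(B_{i-1}\cup B_i\cup B_{i+1})$, and $\frac1d\sum_{v\in F(u)}\mu(v)\le10\mu(u)$ by \eqref{e:mu}. As all defects are at least $1$, the sum in \eqref{e:cs} is therefore at most
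\[
E_i+10(E_{i-1}+E_i+E_{i+1})\le51\beta m_i .
\]
Applying \eqref{e:cs} to an index $i$ with $E_i=\beta m_i$, we get $\beta\le102\cdot64^dM^{4d}\le(2^{13}M^4)^d$. Since $\mu\ge 1$ and $|B_i|\le m_i$, H\"older's inequality now shows that for every $i\in[h]$,
\begin{equation}\label{e:second}
\sum_{v\in U\cap B_i}\omega(v)^2\le m_i^{1-1/d}E_i^{1/d}\le2^{13}M^4m_i .
\end{equation}

\medskip
\textbf{Step 2: many images are available.} Let $z\in B_p$, and let $D$ be the set of unused vertices of $L(z)\cap R_{p,s(z)}$. By (P1), every used vertex of $R_{p,s(z)}$ is the image of some $v\in U\cap B_p$ with $s(v)=s(z)$. Such a vertex has $\omega(v)\ge\omega(z)/2$. By \eqref{e:second}, the number of these vertices is at most
\[
\frac{2^{15}M^4m_p}{\omega(z)^2}\le\frac{\ell_p}{8\,\omega(z)^2}.
\]
Together with Lemma~\ref{l:reserve}, this gives
\begin{equation}\label{e:avail}
|D|\ge\frac{\ell_p}{8\,\omega(z)^2}>0 .
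\end{equation}
Mapping $z$ to any vertex of $D$ preserves (P1).

\medskip
\textbf{Step 3: some available image preserves (P2).} Embedding $z$ changes the potential only of the vertices in $F(z)$, and these lie in $B_{p-1}\cup B_p\cup B_{p+1}$. Let $v\in F(z)\cap V_j$ and $i=b(j)$. Write $\pi_x(v)$ for the new potential of $v$ when $z$ is mapped to $x$. Different vertices $x\in D$ impose different constraints from $\Omega_j$ on $v$. Splitting the sum in the definition of $\pi(v)$ according to the first entry of $Q$, we see that
\[
\sum_{x\in D}\pi_x(v)\le\frac{\ell_i}{64\,\omega(z)^2}\,\pi(v)\le\frac{|D|}4\,\pi(v),
\]
where the last inequality uses \eqref{e:avail} and $\ell_i\le2\ell_p$. By Markov's inequality, for each $i\in\{p-1,p,p+1\}$ at most a quarter of the vertices $x\in D$ satisfy
\[
\sum_{v\in F(z)\cap B_i}\mu(v)\pi_x(v)>\sum_{v\in F(z)\cap B_i}\mu(v)\pi(v).
\]
So some $x\in D$ satisfies none of these three inequalities. Mapping $z$ to $x$ preserves both (P1) and (P2), as required.
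\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have shown that, for digraphs of bounded graded bandwidth, bounded degeneracy forces a linear oriented Ramsey number. The condition on the orientation is needed even for outerplanar graphs, as the following simple example in the spirit of \cite{FHW} shows.

Let $O_m$ be the outerplanar acyclic digraph on $\{0,1,\dots,2^m\}$ with the edges $(a2^s,(a+1)2^s)$ for $0\le s\le m$ and $0\le a<2^{m-s}$. Let $G_0$ be a single vertex, and let $G_m$ be the tournament formed by joining three copies of $G_{m-1}$ cyclically. Suppose that $m\ge 1$ and $O_m$ is embedded in $G_m$. The vertices $0,2^{m-1},2^m$ span a transitive triangle, so $2^{m-1}$ lies in the same copy of $G_{m-1}$ as $0$ or as $2^m$. A directed path of length two with both ends in one copy stays in that copy. Applying this repeatedly, we find a whole $O_{m-1}$ inside $G_{m-1}$. As $G_0$ does not contain $O_0$, induction gives $\orr(O_m)>3^m$, although $O_m$ has only $2^m+1$ vertices.

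We do not know the correct dependence on $w$ in Theorem~\ref{t:main}. Every acyclic digraph on $n$ vertices has graded bandwidth at most $n$, so the examples in \cite{BMSW1} show that this dependence must be superpolynomial, even for bounded $d$. It would be interesting to decide whether it can be made quasi-polynomial for each fixed $d$.

Finally, bounded graded bandwidth is not necessary for a linear bound. The $1$-subdivision of the transitive tournament on $q$ vertices has graded bandwidth at least $q-1$, so the theorem of \cite{DMSY} is not a special case of ours. Finding one condition which explains both results would be a natural next step towards describing all digraphs with linear oriented Ramsey numbers.

\begin{thebibliography}{99}
\small

\bibitem{AHL} P. Aboulker, F. Havet, W. Lochet, R. Lopes, L. Picasarri-Arrieta and C. Rambaud, Blow-ups and extensions of trees in tournaments, arXiv:2410.23566.

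\bibitem{Alon} N. Alon, Subdivided graphs have linear Ramsey numbers, \emph{J. Graph Theory} 18 (1994), 343--347.

\bibitem{BMSW1} D. Brada\v{c}, P. Morawski, B. Sudakov and Y. Wigderson, Ordered Ramsey numbers of graphs with $m$ edges, arXiv:2412.17599.

\bibitem{BMSW2} D. Brada\v{c}, P. Morawski, B. Sudakov and Y. Wigderson, Ramsey numbers of digraphs with local edge structure, arXiv:2509.05055.

\bibitem{BLS} M. Buci\'c, S. Letzter and B. Sudakov, Directed Ramsey number for trees, \emph{J. Combin. Theory Ser. B} 137 (2019), 145--177.

\bibitem{BE} S. A. Burr and P. Erd\H{o}s, On the magnitude of generalized Ramsey numbers for graphs, in: \emph{Infinite and Finite Sets, Vol. I}, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975.

\bibitem{CL} W. Chen and Q. Lin, Ramsey numbers of degenerate graphs: a single-exponential bound, arXiv:2612.04043.

\bibitem{CRST} V. Chv\'atal, V. R\"odl, E. Szemer\'edi and W. T. Trotter, The Ramsey number of a graph with bounded maximum degree, \emph{J. Combin. Theory Ser. B} 34 (1983), 239--243.

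\bibitem{CFLS} D. Conlon, J. Fox, C. Lee and B. Sudakov, Ordered Ramsey numbers, \emph{J. Combin. Theory Ser. B} 122 (2017), 353--383.

\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, Recent developments in graph Ramsey theory, in: \emph{Surveys in Combinatorics 2015}, Cambridge Univ. Press, 2015, 49--118.

\bibitem{paths} N. Dragani\'c, F. Dross, J. Fox, A. Gir\~ao, F. Havet, D. Kor\'andi, W. Lochet, D. Munh\'a Correia, A. Scott and B. Sudakov, Powers of paths in tournaments, \emph{Combin. Probab. Comput.} 30 (2021), 894--898.

\bibitem{DMSY} N. Dragani\'c, D. Munh\'a Correia, B. Sudakov and R. Yuster, Ramsey number of 1-subdivisions of transitive tournaments, arXiv:2110.06919.

\bibitem{DS} N. Dragani\'c and B. Sudakov, Ramsey numbers of sparse graphs: the power of many cliques, arXiv:2612.02430.

\bibitem{FHW} J. Fox, X. He and Y. Wigderson, Ramsey numbers of sparse digraphs, \emph{Israel J. Math.} 263 (2024), 1--48.

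\bibitem{GPS} A. Gir\~ao, K. Popielarz and R. Snyder, Subdivisions of digraphs in tournaments, \emph{J. Combin. Theory Ser. B} 146 (2021), 266--285.

\bibitem{HT} R. H\"aggkvist and A. Thomason, Trees in tournaments, \emph{Combinatorica} 11 (1991), 123--130.

\bibitem{KS} A. Kostochka and B. Sudakov, On Ramsey numbers of sparse graphs, \emph{Combin. Probab. Comput.} 12 (2003), 627--641.

\bibitem{Lee} C. Lee, Ramsey numbers of degenerate graphs, \emph{Ann. of Math.} 185 (2017), 791--829.

\bibitem{MW} P. Morawski and Y. Wigderson, Oriented Ramsey numbers of graded digraphs, arXiv:2405.01069.

\bibitem{Stearns} R. Stearns, The voting problem, \emph{Amer. Math. Monthly} 66 (1959), 761--763.

\end{thebibliography}

\end{document}
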